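\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Optimal remainders in sharp Sobolev inequalities\\ involving the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang, Xiong and Zhou proved sharp Sobolev inequalities involving the mean curvature on compact manifolds with boundary of dimension $n\ge7$. We prove them for all $n\ge3$, with weaker remainders. For every manifold we also characterize, by finitely many local invariants, the Lebesgue and negative Sobolev norms of the trace that can serve as the remainder. The leading invariant is given in closed form.
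\end{abstract}

\section{Introduction}

For $n\ge3$ put $2^*=2n/(n-2)$, and let $S$ be the smallest constant such that $\|u\|_{L^{2^*}(\R^n)}^2\le S\|\nabla u\|_{L^2(\R^n)}^2$. Its value is known from the work of Aubin \cite{Au} and Talenti \cite{Ta}, and the extremal functions are the multiples of
\[
U_{\xi,\lambda}(x)=\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^{\frac{n-2}{2}},\qquad \xi\in\R^n,\ \lambda>0 .
\]
Restricting to functions that are even in $x_n$ gives the sharp inequality on the half space,
\be\label{half}
\|u\|_{L^{2^*}(\R^n_+)}^2\le K\|\nabla u\|_{L^2(\R^n_+)}^2,\qquad K:=2^{2/n}S .
\ee

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty smooth boundary. Following results of Br\'ezis-Lieb \cite{BL} and Adimurthi-Yadava \cite{AY} for Euclidean domains, Li-Zhu \cite{LZ} showed that \eqref{half} carries over to $M$, with the remainder $A\|u\|^2_{L^2(\pa M)}$, exactly when
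\be\label{dir0}
\|u\|_{L^{2^*}(M)}^2<K\int_M|\nabla_gu|^2\,\ud v_g\quad\text{for all }u\in H^1_0(M)\setminus\{0\}.
\ee
Tang-Xiong-Zhou \cite{TXZ} brought in the mean curvature $h_g$. Assuming \eqref{dir0} and $n\ge7$, they proved that
\be\label{txz}
\|u\|_{L^{2^*}(M)}^2\le K\Big(\int_M|\nabla_gu|^2\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g\Big)+A\|u\|_{L^{2(n-1)/n}(\pa M)}^2
\ee
on $H^1(M)$. Without \eqref{dir0} they obtained the same inequality with the additional term $A\|u\|^2_{L^{2n/(n+2)}(M)}$, again for $n\ge7$.

Our first two theorems remove the restriction on the dimension and weaken both remainders. Recall that $L^{2(n-1)/n}(\pa M)$ embeds continuously into $H^{-1/2}(\pa M)$.

\begin{theorem}\label{thm1}
Let $n\ge3$ and assume \eqref{dir0}. There is $A>0$ such that, for all $u\in H^1(M)$,
\be\label{main1}
\|u\|_{L^{2^*}(M)}^2\le K\Big(\int_M|\nabla_gu|^2\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g\Big)+A\|u\|_{H^{-1/2}(\pa M)}^2 .
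\ee
In particular, \eqref{txz} holds for every $n\ge3$. If $n=3$, then $H^{-1/2}(\pa M)$ may be replaced by $L^r(\pa M)$ for any $r>0$, or by $H^{-s}(\pa M)$ for any $s>0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge3$ and $q>0$. All conclusions of Theorem \ref{thm1} hold without \eqref{dir0} if $A\|u\|^2_{L^q(M)}$ is added to the right hand side.
\end{theorem}

Thus the interior exponent $2n/(n+2)$, which is described as optimal in \cite{TXZ}, can be lowered at will as long as the boundary remainder is kept.

Both theorems follow from a description of all the exponents that work on a given manifold. We allow a potential $f\in C^\infty(M)$ and set
\[
E(u)=\int_M(|\nabla_gu|^2+fu^2)\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g .
\]
By a \emph{remainder space} we mean one of the following spaces $X$, to which we attach numbers $\sigma>1$ and $\gamma\ge1$:
\[
\begin{array}{lll}
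X=L^r(\pa M),\ 0<r<2: & \sigma=\frac{2(n-1)}{r}-(n-2), & \gamma=\frac2r;\\[1mm]
X=H^{-s}(\pa M),\ s>0: & \sigma=2s+1, & \gamma=1.
\end{array}
\]
The squared $X$-norm of a boundary bubble of scale $\mu$ is comparable to
\[
\omega_X(\mu)=\begin{cases}
\mu^{\sigma}&\text{if }\sigma<n-2,\\
\mu^{n-2}(\log\frac1\mu)^{\gamma}&\text{if }\sigma=n-2,\\
\mu^{n-2}&\text{if }\sigma>n-2.
\end{cases}
\]
In Section 3 we construct functions $a_2,\dots,a_{n-2}\in C^\infty(\pa M)$, whose values at $p$ are determined by a finite jet of $g$ and $f$ at $p$. Put
\be\label{P}
P(p,\mu)=\sum_{k=2}^{n-3}a_k(p)\mu^k+a_{n-2}(p)\,\mu^{n-2}\log\frac1\mu\quad\text{if }n\ge4,\qquad P=0\quad\text{if }n=3 .
\ee
We call $X$ \emph{admissible} if there is $C>0$ such that
\be\label{adm}
P(p,\mu)\ge-C\omega_X(\mu)\quad\text{for all }p\in\pa M,\ 0<\mu<\tfrac12 .
\ee

\begin{theorem}\label{thm3}
Let $n\ge3$ and $f\in C^\infty(M)$, and let $X$ be a remainder space.

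{\rm(i)} The inequality
\be\label{gen1}
\|u\|_{L^{2^*}(M)}^2\le KE(u)+A\|u\|_X^2,\qquad u\in H^1(M),
\ee
holds for some $A$ if and only if $X$ is admissible and
\be\label{dir}
\|u\|_{L^{2^*}(M)}^2<KE(u)\quad\text{for all }u\in H^1_0(M)\setminus\{0\}.
\ee

{\rm(ii)} Let $0<q\le1$. The inequality
\be\label{gen2}
\|u\|_{L^{2^*}(M)}^2\le KE(u)+A\big(\|u\|_X^2+\|u\|^2_{L^q(M)}\big),\qquad u\in H^1(M),
\ee
holds for some $A$ if and only if $X$ is admissible.
\end{theorem}

The $a_k$ are produced by a finite recursion. We do not evaluate them for $k\ge3$, but $a_2$ is explicit. Let $R_g$ be the scalar curvature and $T_g$ the trace-free second fundamental form. Then $a_2$ is a positive constant times $f-\Theta_g$, where
\be\label{Theta}
\Theta_g=\frac{n-2}{4(n-1)}R_g+\kappa_n|T_g|^2,\qquad
\kappa_n=\frac{(n-2)^2}{8(n^2-1)}\bigg(1+\frac{4\,\Gamma(\frac{n-1}{2})^2}{\pi\,\Gamma(\frac n2)^2}\bigg).
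\ee
For example, $\kappa_4=\frac1{15}$, $\kappa_5=\frac3{64}+\frac1{3\pi^2}$ and $\kappa_6=\frac5{56}$. The next theorem shows that $\Theta_g$ is the sharp term that comes after the mean curvature.

\begin{theorem}\label{thm4}
Let $n\ge4$.

{\rm(a)} If $f<\Theta_g$ at some point of $\pa M$, the admissible spaces are exactly those with $r\ge\frac{2(n-1)}{n}$, respectively $s\le\frac12$.

{\rm(b)} If $f\ge\Theta_g$ on $\pa M$, the spaces with $r\ge\frac{2(n-1)}{n+1}$, respectively $s\le1$, are admissible. For $n=4$ every remainder space is then admissible. For $n\ge5$, every $(M,g)$ carries an $f$, equal to $\Theta_g$ on $\pa M$, for which no other space is admissible.

{\rm(c)} If $f>\Theta_g$ on $\pa M$, every remainder space is admissible.
\end{theorem}

For Euclidean domains and $f=0$ the answer is completely explicit. Theorem \ref{thm1} covers $n=3$, and in the other dimensions we have the following.

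\begin{corollary}\label{cor}
Let $M\subset\R^n$, $n\ge4$, be a bounded smooth domain. If every component of $\pa M$ is a round sphere, the exponent $2(n-1)/n$ in \eqref{txz} can be replaced by any $r>0$. For every other domain it is the smallest possible exponent.
\end{corollary}

On no manifold can $K$ be decreased in \eqref{gen1} or \eqref{gen2}, and on no manifold can $h_g$ be replaced by a continuous function that is smaller at some point; see the end of Section 5.

Results of this kind go back to Aubin's conjecture on closed manifolds, proved by Hebey-Vaugon \cite{HV}. The closest relatives of \eqref{txz} are the scalar curvature inequality of Li-Ricciardi \cite{LR}, for $n\ge6$, and the trace inequality of Jin-Xiong \cite{JX}, for $n\ge5$. Li-Ricciardi also obtained an $L^1$ remainder on locally conformally flat manifolds. For higher order inequalities, Carletti-Robert \cite{CR} found that a weaker remainder imposes geometric conditions.

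The proofs in \cite{LR,JX,TXZ} rely on pointwise bounds for minimizers of a penalized functional. Ours uses no minimizers. We expand the energy around a bubble as in Bahri-Coron \cite{BC} and Bianchi-Egnell \cite{BE}, and we treat the remainder by compactness of the trace. The bubble is first corrected to high order, an idea familiar from the Yamabe problem; see Escobar \cite{E1}, Khuri-Marques-Schoen \cite{KMS} and Brendle-Chen \cite{BrC}, and also \cite{MS} for reduced energies of the Escobar functional. To compute $\kappa_n$ we split the first corrector into an explicit part and a boundary response, whose spectral series telescopes. This device appears in Gong-Kim-Musso-Wei \cite{GKMW}, for a class of metric perturbations that includes the one needed here. We therefore claim novelty only for the role of $\kappa_n$ in Theorem \ref{thm4}, and give a self-contained computation for all $n\ge4$.

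Section 2 contains a conformal normalization and the linear theory on the half space. In Section 3 we construct the corrected bubbles and expand their energy. Theorem \ref{thm3} is proved in Section 4, and the other results are deduced from it in Section 5.

\medskip
{\bf Notations:}
\begin{itemize}
\item $\nu$ is the outer unit normal, and $h_g$ is the average of the principal curvatures, so that $h_g=1$ for the unit ball. We put $c_n=\frac{n-2}{4(n-1)}$.
\item $x=(x',x_n)$, $\rho=1+|x|^2$, $U=U_{0,1}=\rho^{-(n-2)/2}$ and $B_R^+=\{x\in\R^n_+:|x|<R\}$.
\item $\|\cdot\|$ is the norm of $H^1(M)$, $E(\cdot,\cdot)$ is the bilinear form of $E$, and
\[
D(u)=E(u)-K^{-1}\|u\|^2_{L^{2^*}(M)} .
\]
\item $a\asymp b$ means $C^{-1}b\le a\le Cb$. Constants do not depend on the center or the scale of a bubble.
\end{itemize}

\section{Preliminaries}

Choose a smooth $\varphi>0$ that equals $1+\frac{n-2}{2}h_g\operatorname{dist}_g(\cdot,\pa M)$ near $\pa M$, where $h_g$ is extended to be constant along normal geodesics. Put
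\[
\hat g=\varphi^{\frac4{n-2}}g,\qquad \hat f=c_nR_{\hat g}+\varphi^{-\frac4{n-2}}(f-c_nR_g).
\]
Then $h_{\hat g}=0$. By conformal covariance, $E(u)$ and $\|u\|_{L^{2^*}(M)}$ do not change when $(g,f,u)$ is replaced by $(\hat g,\hat f,u/\varphi)$. Since $\varphi=1$ on $\pa M$, the same is true of $\|u\|_X$ and of $f-\Theta_g$ on $\pa M$. The two $L^q(M)$ norms are equivalent. \emph{We may therefore assume from now on that $h_g=0$.} The second fundamental form is then $T=T_g$.

We use Fermi coordinates centered at a point $p\in\pa M$. In them $g=\ud x_n^2+\sum_{i,j<n}g_{ij}\ud x_i\ud x_j$, and $\pa_\nu=-\pa_n$ on the boundary. The following expansions are the case $h_g=0$ of \cite[Lemmas 3.1 and 3.2]{E2}.

\begin{lemma}\label{fermi}
Let $i,j,k,l$ run from $1$ to $n-1$, and let bars refer to the metric of $\pa M$. With all tensors evaluated at $p$,
\begin{align*}
g^{ij}&=\delta_{ij}+2T_{ij}x_n+G^{ij}+O(|x|^3),\qquad \sqrt{\det g}=1+G+O(|x|^3),\\
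G^{ij}&=\tfrac13\bar R_{ikjl}x_kx_l+2\bar\nabla_kT_{ij}x_kx_n+(3T_{ik}T_{kj}+R_{injn})x_n^2,\\
G&=-\tfrac16\bar R_{ij}x_ix_j-\tfrac12(|T|^2+R_{nn})x_n^2 .
\end{align*}
\end{lemma}

We need two results of Lions \cite{Li}. The first is his concentration lemma, applied in coordinate charts, after even reflection in the case of a boundary chart.

\begin{lemma}\label{lions}
{\rm(a)} Let $u_\alpha\rightharpoonup0$ in $H^1(M)$. Along a subsequence, $|u_\alpha|^{2^*}\ud v_g$ converges weakly to an atomic measure $\sum m_i\delta_{x_i}$, and $|\nabla_gu_\alpha|^2\ud v_g$ converges weakly to a measure that dominates $\sum K_i^{-1}m_i^{2/2^*}\delta_{x_i}$. Here $K_i=K$ if $x_i\in\pa M$, and $K_i=S<K$ otherwise. In particular, $\liminf D(u_\alpha)\ge0$.

{\rm(b)} If $u_\alpha\in D^{1,2}(\R^n)$, $\|u_\alpha\|_{L^{2^*}}\to\|U\|_{L^{2^*}}$ and $\|\nabla u_\alpha\|_{L^2}\to\|\nabla U\|_{L^2}$, then $\|\nabla(u_\alpha\mp U_{\xi_\alpha,\mu_\alpha})\|_{L^2}\to0$ for suitable signs, $\xi_\alpha\in\R^n$ and $\mu_\alpha>0$.
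\end{lemma}

The function $U$ solves $-\Delta U=n(n-2)U^{2^*-1}$ and is extremal in \eqref{half}. Hence
\be\label{norm}
K^{-1}\|U\|_{L^{2^*}(\R^n_+)}^{2-2^*}=n(n-2).
\ee
Let $L=-\Delta-n(n+2)\rho^{-2}$ be the linearized operator. The stereographic map $y_0=(|x|^2-1)/\rho$, $y_i=2x_i/\rho$, takes $\R^n_+$ onto the hemisphere $\Sp^n_+=\{y_n>0\}$, and
\be\label{stereo}
L(Uv)=4U^{2^*-1}(-\Delta_{\Sp^n}-n)v .
\ee
Put $W_j=U^{2^*-1}y_j$ for $0\le j\le n-1$, and $W_n=U^{2^*-1}$. The first three Neumann eigenvalues of $\Sp^n_+$ are $0$, $n$ and $2(n+1)$, and the first two eigenspaces are spanned by $1$ and by $y_0,\dots,y_{n-1}$. Therefore, if $\zeta\in D^{1,2}(\R^n_+)$ and $\int_{\R^n_+}\zeta W_j=0$ for $0\le j\le n$, then
\be\label{gap}
(n+2)(n+4)\int_{\R^n_+}U^{2^*-2}\zeta^2\le\int_{\R^n_+}|\nabla\zeta|^2 .
\ee

We shall invert $L$ on functions that are asymptotically homogeneous. Let $\cS^d_m$ be the space of $v\in C^{m,1/2}_{loc}(\overline{\R^n_+})$ for which there is a function $v^\infty$, homogeneous of degree $d$, with
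\[
\|R^{-d}v(R\,\cdot)-v^\infty\|_{C^{m,1/2}(B_2^+\setminus B_1^+)}=O(R^{-1/2})\quad\text{as }R\to\infty .
\]
Degrees add under multiplication, a derivative maps $\cS^d_m$ to $\cS^{d-1}_{m-1}$, and $\cS_m^{d-1}\subset\cS_m^d$.

\begin{lemma}\label{linear}
Let $1\le k\le n-3$ and $F\in\cS_0^{k-n}$. There are $\psi\in\cS_2^{k+2-n}$ and $b_0,\dots,b_{n-1}\in\R$ such that
\[
L\psi=F-\sum_{j=0}^{n-1}b_jW_j\quad\text{in }\R^n_+,\qquad\pa_n\psi=0\quad\text{on }\pa\R^n_+ .
\]
The solution depends linearly and $O(n-1)$-equivariantly on $F$, and $b_j$ is a fixed multiple of $\int_{\R^n_+}FUy_j$.
\end{lemma}

\begin{proof}
Extend $F$ evenly to $\R^n$ and regard $\tilde F=F/(4U^{2^*-1})$ as a function on $\Sp^n$. If $d$ is the distance to the point at infinity, then $|\tilde F|\le Cd^{-k-2}$. This is integrable, because $k+2<n$.

The inverse of $-\Delta_{\Sp^n}-n$ on the orthogonal complement of $y_0,\dots,y_n$ has an $O(n+1)$-invariant kernel bounded by $C\operatorname{dist}^{2-n}$. Applying this kernel to $\tilde F$ gives a function $v$, even in $y_n$, with $|v|\le Cd^{-k}$. By \eqref{stereo}, $\psi=Uv$ solves the equation; no multiple of $y_n$ occurs, since $\tilde F$ is even. Moreover, $|\psi|\le C(1+|x|)^{k+2-n}$. Schauder estimates give $\psi\in C^{2,1/2}_{loc}(\R^n)$, with the corresponding scaled bounds on large annuli. The Neumann condition follows from evenness.

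Now write $-\Delta\psi=F^\infty+H$ in $\R^n$, where
\[
H=F-F^\infty+n(n+2)\rho^{-2}\psi-\sum b_jW_j,\qquad |H|\le C|x|^{k-n-1/2}.
\]
Both $k-n$ and $k-n-\frac12$ lie in $(-n,-2)$. So the Newton potential $\psi^\infty$ of $F^\infty$ is homogeneous of degree $k+2-n$, and that of $H$ is $O(|x|^{k+3/2-n})$. By Liouville's theorem $\psi$ is the sum of the two potentials. Scaled Schauder estimates for $-\Delta(\psi-\psi^\infty)=H$ now give $\psi\in\cS_2^{k+2-n}$.
\end{proof}

\section{Energy estimates}

Fix $p\in\pa M$. In Fermi coordinates dilated by $\mu$, the operator $\mu^2(-\Delta_g+f)$ becomes an operator $\mathcal L_\mu$ with Taylor expansion $-\Delta+\sum_{k\ge1}\mu^kL_k$. The coefficients of order $2$, $1$, $0$ of $L_k$ are homogeneous polynomials of degree $k$, $k-1$, $k-2$, respectively. Thus $L_k$ maps $\cS_2^d$ to $\cS_0^{d+k-2}$. We look for an approximate solution of the form
\[
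v_\mu=\sum_{k=0}^{n-3}\mu^k\psi_k,\qquad\psi_0=U .
\]
For $1\le k\le n-3$, the coefficient of $\mu^k$ in $\mathcal L_\mu v_\mu-n(n-2)v_\mu^{2^*-1}$ is $L\psi_k-F_k$, where
\[
F_k=-\sum_{j=1}^kL_j\psi_{k-j}+n(n-2)U^{2^*-1}\sum_{m=2}^k\binom{2^*-1}{m}\sum_{\substack{k_1+\dots+k_m=k\\ k_i\ge1}}\ \prod_{i=1}^m\frac{\psi_{k_i}}{U}.
\]
If $\psi_j\in\cS_2^{j+2-n}$ for $j<k$, then $F_k\in\cS_0^{k-n}$. We let $\psi_k\in\cS_2^{k+2-n}$ be the solution given by Lemma \ref{linear} for $F=F_k$.

By induction, $\psi_k$ is a finite linear combination of fixed elements of $\cS_2^{k+2-n}$, with coefficients that are universal polynomials in the Taylor coefficients of $g$ and $f$ at $p$. All the estimates below are therefore uniform in $p$. In particular,
\be\label{power}
|\mu^k\nabla^j\psi_k|\le C\big(\mu(1+|x|)\big)^k(1+|x|)^{2-n-j},\qquad j=0,1,2 .
\ee
Fix $\delta>0$ so small that the Fermi coordinates are defined on $B_{4\delta}^+$ and that $U/2\le v_\mu\le2U$ on $B^+_{2\delta/\mu}$ for $\mu\le\delta$. Let $\chi$ be a radial cut-off function with $0\le\chi\le1$, equal to $1$ for $|z|\le\delta$ and to $0$ for $|z|\ge2\delta$. In Fermi coordinates $z$ at $p$, define
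\[
V_{p,\mu}=\chi\,\mu^{-\frac{n-2}2}v_\mu(z/\mu),\qquad
W^j_{p,\mu}=\chi\,\mu^{-\frac{n+2}2}W_j(z/\mu)\quad(j<n),\qquad W^n_{p,\mu}=V_{p,\mu}^{2^*-1},
\]
and
\[
H_{p,\mu}=\Big\{w\in H^1(M):\int_MwW^j_{p,\mu}\,\ud v_g=0\text{ for }0\le j\le n\Big\}.
\]
By equivariance, $V_{p,\mu}$ and $H_{p,\mu}$ do not depend on the orthonormal frame chosen at $p$. With $d_p=\operatorname{dist}_g(\cdot,p)$ we have
\be\label{point}
0\le V_{p,\mu}\le C\mu^{\frac{n-2}2}(\mu+d_p)^{2-n}\ \text{ on }M,\qquad
V_{p,\mu}\asymp\mu^{\frac{n-2}2}(\mu+d_p)^{2-n}\ \text{ on }\overline{B_\delta^+}.
\ee
Moreover, \eqref{power} and dominated convergence give
\be\label{close}
\|V_{p,\mu}-\chi U_{0,\mu}\|\to0\quad\text{as }\mu\to0,\text{ uniformly in }p .
\ee

\begin{lemma}\label{residual}
For $w\in H_{p,\mu}$ we have $|E(V_{p,\mu},w)|\le C\mu^{(n-2)/2}\|w\|$.
\end{lemma}

\begin{proof}
By construction, the terms of order at most $\mu^{n-3}$ in $\mathcal L_\mu v_\mu-n(n-2)v_\mu^{2^*-1}$ form a linear combination of $W_0,\dots,W_{n-1}$ with bounded coefficients. By \eqref{power} and Taylor's formula, the rest is bounded on $B^+_{2\delta/\mu}$ by $C(\mu(1+|x|))^{n-2}(1+|x|)^{-n}$. Where $\chi\ne1$, the function $V_{p,\mu}$, its first two derivatives and the $W^j_{p,\mu}$ are all $O(\mu^{(n-2)/2})$. Hence, for some constants $\tilde b_j$,
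\[
\Big|(-\Delta_g+f)V_{p,\mu}-\sum_{j=0}^n\tilde b_jW^j_{p,\mu}\Big|\le C\mu^{\frac{n-2}2}d_p^{-2},\qquad\pa_\nu V_{p,\mu}=0 .
\]
Since $d_p^{-2}$ is bounded in $L^{2n/(n+2)}(M)$, the lemma follows by integration by parts and the Sobolev inequality.
\end{proof}

\begin{lemma}\label{size}
For every remainder space, $\|V_{p,\mu}\|_X^2\asymp\omega_X(\mu)$. For $0<q\le1$, we have $\|V_{p,\mu}\|^2_{L^q(M)}\le C\mu^{n-2}\le C\omega_X(\mu)$.
\end{lemma}

\begin{proof}
For Lebesgue norms, integrate \eqref{point}. Let $X=H^{-s}(\pa M)$ with $2s<n-1$. The norm may be computed in the chart, and the kernel of $(1-\Delta_{\R^{n-1}})^{-s}$ is comparable to $|x'-\tilde x'|^{2s+1-n}$ on bounded sets. For $|x'|\ge1$,
\[
\int_{|\tilde x'|\le|x'|}(1+|\tilde x'|)^{2-n}|x'-\tilde x'|^{2s+1-n}\,\ud\tilde x'\asymp|x'|^{2s+2-n}.
\]
By \eqref{point}, scaling and the symmetry of the double integral,
\[
\|V_{p,\mu}\|_X^2\asymp\mu^{2s+1}\Big(1+\int_1^{\delta/\mu}R^{2s+2-n}\,\ud R\Big)\asymp\omega_X(\mu).
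\]
If $2s\ge n-1$, the upper bound follows from the case $2s=n-2$. The lower bound follows from $C\|V_{p,\mu}\|_X\ge\int_{\pa M}V_{p,\mu}\,\ud s_g\asymp\mu^{(n-2)/2}$.
\end{proof}

The next proposition defines the functions $a_k$.

\begin{proposition}\label{expansion}
There are $a_2,\dots,a_{n-2}\in C^\infty(\pa M)$, given by universal polynomials in the Taylor coefficients of $g$ and $f$ in Fermi coordinates, such that, with $P$ as in \eqref{P},
\[
D(V_{p,\mu})=P(p,\mu)+O(\mu^{n-2}).
\]
\end{proposition}

\begin{proof}
The region $|z|\ge\delta$ contributes $O(\mu^{n-2})$ to $E(V_{p,\mu})$ and to $\int_MV_{p,\mu}^{2^*}$. On $B^+_{\delta/\mu}$, by \eqref{power}, the densities of these two integrals with respect to $\ud x$, where $x=z/\mu$, are
\[
\sum_{k=0}^{n-2}\mu^ke_k+O\big(\mu^{n-1}(1+|x|)^{1-n}\big)\quad\text{and}\quad
\sum_{k=0}^{n-3}\mu^k\tilde e_k+O\big(\mu^{n-2}(1+|x|)^{-n-2}\big),
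\]
with $e_k\in\cS_0^{k+2-2n}$ and $\tilde e_k\in\cS_0^{k-2n}$. Both error terms integrate to $O(\mu^{n-2})$. For $k\le n-3$, extending the integrals of $\mu^ke_k$ and $\mu^k\tilde e_k$ to $\R^n_+$ changes them by $O(\mu^{n-2})$. Finally,
\[
\int_{B^+_{\delta/\mu}}e_{n-2}=\log\frac1\mu\int_{\Sp^{n-1}_+}e_{n-2}^\infty+O(1).
\]
Expanding the power $2/2^*$, we obtain
\[
D(V_{p,\mu})=\sum_{k=0}^{n-3}a_k\mu^k+a_{n-2}\,\mu^{n-2}\log\frac1\mu+O(\mu^{n-2}).
\]
The $a_k$ are polynomials in the Taylor coefficients and do not depend on the frame, so they are smooth on $\pa M$.

Since $U$ is extremal in \eqref{half}, $a_0=0$. By Lemma \ref{fermi}, $a_1$ is an $O(n-1)$-invariant linear function of the trace-free matrix $T$, so $a_1=0$. This includes the case $n=3$, in which $a_1$ is the coefficient of the logarithmic term.
\end{proof}

\begin{proposition}\label{a2}
For $n\ge4$ we have $a_2=J(f-\Theta_g)$, where $J=\pi^2$ if $n=4$ and $J=2^{2-n}\pi|\Sp^{n-2}|/(n-4)$ if $n\ge5$.
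\end{proposition}

\begin{proof}
For $v\in\cS_0^{4-2n}$ put
\[
I(v)=\int_{\R^n_+}v\quad(n\ge5),\qquad I(v)=\lim_{R\to\infty}\frac1{\log R}\int_{B_R^+}v\quad(n=4).
\]
In the integrations by parts below, the half sphere $|x|=R$ contributes $O(R^{4-n})$, which does not affect $I$. Beta integrals, or the leading terms at infinity if $n=4$, give $I(U^2)=J$ and
\be\label{beta}
\begin{gathered}
I(|x|^2|\nabla U|^2)=n(n+2)c_nJ,\qquad(n-2)^2I(|x|^2U^{2^*})=n(n-4)c_nJ,\\
I(|x|^6\rho^{-n-1})=\frac{(n+2)(n+4)}{8(n-1)(n-2)}J .
\end{gathered}
\ee

\emph{Step 1: the curvature terms.} Write $T(x')=T_{ij}x_ix_j$ and $\psi=\psi_1$. By Lemma \ref{fermi},
\[
F_1=2x_nT_{ij}\pa_{ij}U=2n(n-2)x_nT(x')\rho^{-\frac{n+2}2}.
\]
As $T$ is trace-free, $F_1$ is orthogonal to the functions $Uy_j$, so $L\psi=F_1$. Also $\int\tilde e_1=2^*\int U^{2^*-1}\psi=0$, by equivariance. By \eqref{norm}, the coefficient of $\mu^2$ in the volume enters $D$ with the factor $-\frac2{2^*}n(n-2)=-(n-2)^2$. For $n\ge5$, the terms containing $\psi_2$ add up to $2I(\nabla U\cdot\nabla\psi_2-n(n-2)U^{2^*-1}\psi_2)=0$. The terms containing $\psi$ add up to
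\[
I\big(|\nabla\psi|^2-n(n+2)\rho^{-2}\psi^2+4x_nT_{ij}\pa_iU\pa_j\psi\big)=-I(F_1\psi).
\]
Therefore
\[
a_2=fJ+I(G^{ij}\pa_iU\pa_jU)+I\big(G\,(|\nabla U|^2-(n-2)^2U^{2^*})\big)-I(F_1\psi).
\]
This also holds for $n=4$, where there is no $\psi_2$ and $I$ vanishes on the integrable volume terms.

The first two terms of $G^{ij}$ contribute nothing, by symmetry. For $i,j<n$, the mean of $x_n^2x_ix_j$ over the unit sphere is $\delta_{ij}/(n(n+2))$. By \eqref{beta}, the two middle terms of $a_2$ equal $c_nJ(3|T|^2+R_{nn})$ and $-c_nJ(\bar R+3|T|^2+3R_{nn})$. The Gauss equation $\bar R+2R_{nn}=R_g-|T|^2$ now gives
\be\label{step1}
a_2=J(f-c_nR_g+c_n|T|^2)-I(F_1\psi).
\ee

\emph{Step 2: reduction to the boundary.} Put $\phi=\frac{n-2}2x_nT(x')\rho^{-n/2}$. Since $x_nT(x')$ is a harmonic polynomial of degree three, a direct computation gives $L\phi=F_1$. Thus $\theta=\psi-\phi$ satisfies
\[
L\theta=0\quad\text{in }\R^n_+,\qquad\pa_\nu\theta=\eta:=\tfrac{n-2}2T(x')\rho^{-n/2}\quad\text{on }\pa\R^n_+ .
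\]
The mean of $x_n^2T(x')^2$ over the unit sphere is $2|T|^2/(n(n+2)(n+4))$, so \eqref{beta} gives $I(F_1\phi)=c_nJ|T|^2$. In view of \eqref{step1}, it remains to show that
\be\label{goal}
I(F_1\theta)=\kappa_nJ|T|^2 .
\ee
Since $\phi=0$ and $\pa_\nu\phi=-\eta$ on the boundary, Green's formula gives
\be\label{green}
\int_{B_R^+}F_1\theta\,\ud x=\int_{|x'|<R}\eta\,\theta(x',0)\,\ud x'+O(R^{4-n}).
\ee

We evaluate the right side by separating variables on a hemisphere $\Sp^m_+$. Let $\vartheta$ be the distance to its center, and let $Y$ be a spherical harmonic of degree $l\ge2$ on the equator. For $\tau=\pm1$ put $a=\frac{l-\tau}2$ and $b=\frac{l+\tau+m-1}2$. The function
\[
v_Y=\sin^l\vartheta\;{}_2F_1\big(a,b;a+b+\tfrac12;\sin^2\vartheta\big)\,Y
\]
is smooth on $\overline{\Sp^m_+}$ and solves $\Delta v_Y+\tau(\tau+m-1)v_Y=0$. By Gauss's connection formula, near the equator the hypergeometric factor equals
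\[
\Gamma(a+b+\tfrac12)\sqrt\pi\,\Big(\frac1{\Gamma(a+\frac12)\Gamma(b+\frac12)}-\frac{2\cos\vartheta}{\Gamma(a)\Gamma(b)}\Big)+O(\cos^2\vartheta).
\]
Hence, on the equator,
\be\label{dtn}
\pa_\nu v_Y=2\,\frac{\Gamma(a+\frac12)\Gamma(b+\frac12)}{\Gamma(a)\Gamma(b)}\,v_Y .
\ee

\emph{Step 3: $n=4$.} The function $\theta^\infty$ is harmonic and homogeneous of degree $-1$. Its restriction $v$ to $\Sp^3_+$ satisfies $\Delta v=v$ and $\pa_\nu v=T(x')$. For $m=3$, $\tau=-1$ and $l=2$, the factor in \eqref{dtn} is $8/\pi$. By \eqref{green} and Green's formula for $v$ and $v_Y$ with $Y=T(x')$,
\[
I(F_1\theta)=\int_{\Sp^2}T(x')\,v=\frac\pi8\int_{\Sp^2}T(x')^2=\frac{\pi^2}{15}|T|^2 .
\]
This is \eqref{goal}.

\emph{Step 4: $n\ge5$.} Regard $v=\theta/U$ as a function on $\Sp^n_+$, and put $y'=(y_1,\dots,y_{n-1})$. By \eqref{stereo},
\[
\Delta v+nv=0,\qquad\pa_\nu v=\tfrac{n-2}4\beta,\qquad\beta:=T(x')=(1-y_0)^{-2}T(y').
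\]
At distance $d$ from the point at infinity, $v=O(d^{-1})$ and $|\nabla v|+|\beta|=O(d^{-2})$. So this point contributes nothing to Green's formula, $v\in H^1(\Sp^n_+)$, and $\beta\in L^{2(n-1)/n}(\Sp^{n-1})\subset H^{-1/2}(\Sp^{n-1})$. Let $\beta_l$ be the component of $\beta$ in the spherical harmonics of degree $l$. Then $\beta_0=\beta_1=0$. Testing against the functions $v_Y$, with $m=n$ and $\tau=1$, we find
\be\label{series}
I(F_1\theta)=\frac{n-2}{2^n}\int_{\Sp^{n-1}}\beta v=\frac{(n-2)^2}{2^{n+2}}\sum_{l\ge2}\frac{\|\beta_l\|_{L^2}^2}{\lambda_l},\qquad
\lambda_l=2\,\frac{\Gamma(\frac l2)\Gamma(\frac{l+n+1}2)}{\Gamma(\frac{l-1}2)\Gamma(\frac{l+n}2)} .
\ee
For $l=k+2$, the function $\beta_l$ is a multiple of $T(y')C_k(y_0)$, where $C_k$ is the Gegenbauer polynomial of degree $k$ for the weight $\varpi(t)=(1-t^2)^{(n+1)/2}$. Normalize it by Rodrigues' formula $\varpi C_k=(-\ud/\ud t)^k(1-t^2)^{k+(n+1)/2}$. Integrating by parts $k$ times,
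\begin{align*}
\int_{-1}^1(1-t)^{-2}C_k\varpi\,\ud t&=\frac{2^{k+n}(k+1)!\,\Gamma(\frac{n-1}2)\Gamma(k+\frac{n+3}2)}{(k+n)!},\\
\int_{-1}^1C_k^2\varpi\,\ud t&=\frac{2^{2k+n+2}\,k!\,\Gamma(k+\frac{n+3}2)^2}{(2k+n+2)(k+n+1)!}.
\end{align*}
Put $Z=\int_{\Sp^{n-2}}T(x')^2=2|\Sp^{n-2}||T|^2/(n^2-1)$. Then $\|\beta_l\|^2_{L^2}$ is $Z$ times the square of the first integral divided by the second, that is,
\[
\|\beta_l\|_{L^2}^2=2^{n-2}Z\,\Gamma(\tfrac{n-1}2)^2\,(2l+n-2)(l-1)(l+n-1)\frac{\Gamma(l)}{\Gamma(l+n-1)} .
\]
By the duplication formula,
\[
\frac{\|\beta_l\|_{L^2}^2}{\lambda_l}=Z\,\Gamma(\tfrac{n-1}2)^2(2l+n-2)\frac{\Gamma(\frac{l+1}2)^2}{\Gamma(\frac{l+n-1}2)^2}
=\frac{4Z\,\Gamma(\frac{n-1}2)^2}{n-4}(t_l-t_{l+2}),
\]
where $t_l=\Gamma(\frac{l+1}2)^2/\Gamma(\frac{l+n-3}2)^2$. Since $t_l\to0$, only $t_2+t_3$ survives the summation, and
\[
\sum_{l\ge2}\frac{\|\beta_l\|_{L^2}^2}{\lambda_l}=\frac{Z}{n-4}\Big(\pi+\frac{4\,\Gamma(\frac{n-1}2)^2}{\Gamma(\frac n2)^2}\Big).
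\]
Inserting this in \eqref{series} and dividing by $J$ gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Put $N(u)=\|u\|_X$ in case (i), and $N(u)=\|u\|_X+\|u\|_{L^q(M)}$ in case (ii). We have to decide whether
\be\label{claim}
D(u)+AN(u)^2\ge0\quad\text{on }H^1(M)
\ee
for some $A$. The functional $N$ is homogeneous and satisfies $N(u+v)\le C(N(u)+N(v))$. By Lemma \ref{size}, $N(V_{p,\mu})^2\asymp\omega_X(\mu)$.

We need two lemmas. Below we pass to subsequences without further mention.

\begin{lemma}\label{decomp}
Let $u_\alpha\rightharpoonup0$ in $H^1(M)$, $\|u_\alpha\|_{L^{2^*}(M)}=\|U\|_{L^{2^*}(\R^n_+)}$ and $D(u_\alpha)\le0$. Then, along a subsequence,
\[
u_\alpha=t_\alpha(V_{p_\alpha,\mu_\alpha}+w_\alpha),\qquad w_\alpha\in H_{p_\alpha,\mu_\alpha},
\]
where $p_\alpha\in\pa M$, $\mu_\alpha\to0$, $|t_\alpha|\to1$ and $\|w_\alpha\|\to0$.
\end{lemma}

\begin{proof}
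In Lemma \ref{lions}(a), the limit of $|\nabla_gu_\alpha|^2\ud v_g$ has mass at most $K^{-1}(\sum m_i)^{2/2^*}$. Since $m\mapsto m^{2/2^*}$ is strictly subadditive and $S<K$, both limit measures are concentrated at a single point $p$, and $p\in\pa M$. In Fermi coordinates at $p$ we thus have $\|(1-\chi)u_\alpha\|\to0$. As $g$ is Euclidean at $p$, Lemma \ref{lions}(b) applies to the even extension of $\chi u_\alpha$. After a change of sign, this extension is within $o(1)$ of $U_{\xi_\alpha,\bar\mu_\alpha}$ in $D^{1,2}(\R^n)$.

Concentration at $p$ forces $\xi_\alpha\to0$ and $\bar\mu_\alpha\to0$. Evenness forces $(\xi_\alpha)_n/\bar\mu_\alpha\to0$, so we may take $\xi_\alpha$ to be the coordinate of a point $\bar p_\alpha\in\pa M$. Fix a smooth orthonormal frame of $\pa M$ near $p$. The transition map between the Fermi coordinates at $\bar p_\alpha$ and at $p$ tends smoothly to the identity. Hence \eqref{close} gives $\|u_\alpha-V_{\bar p_\alpha,\bar\mu_\alpha}\|\to0$.

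It remains to adjust the parameters. For $(t,\xi,\lambda)\in\R\times\R^{n-1}\times\R$ near $(1,0,1)$, let $p_\alpha(\xi)$ be the point with coordinate $(\bar\mu_\alpha\xi,0)$ in the chart at $\bar p_\alpha$. Define continuous maps into $\R^{n+1}$ by
\[
\Psi^j_\alpha(t,\xi,\lambda)=\int_M\big(u_\alpha-tV_{p_\alpha(\xi),\lambda\bar\mu_\alpha}\big)W^j_{p_\alpha(\xi),\lambda\bar\mu_\alpha}\,\ud v_g,\qquad0\le j\le n .
\]
Dilating by $\bar\mu_\alpha$, we see that they converge uniformly to
\[
\Psi^j(t,\xi,\lambda)=\int_{\R^n_+}(U-tU_{\xi,\lambda})\,\lambda^{-\frac{n+2}2}W_j\Big(\frac{x-\xi}\lambda\Big)\ud x .
\]
At $(1,0,1)$ we have $\Psi=0$, and the derivatives of $tU_{\xi,\lambda}$ in $t$, $\xi_i$, $\lambda$ are $U$, $\frac{n-2}2Uy_i$, $\frac{n-2}2Uy_0$. The functions $1,y_0,\dots,y_{n-1}$ are orthogonal on $\Sp^n_+$, so this zero is nondegenerate. By degree theory, $\Psi_\alpha$ has a zero that tends to $(1,0,1)$. This zero provides $t_\alpha$, $p_\alpha$ and $\mu_\alpha$, and $\|w_\alpha\|\to0$ follows from \eqref{close}.
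\end{proof}

Given $p_\alpha\in\pa M$ and $\mu_\alpha\to0$, write $V_\alpha=V_{p_\alpha,\mu_\alpha}$ and
\[
Q_\alpha(w)=E(w)-n(n+2)\int_MV_\alpha^{2^*-2}w^2\,\ud v_g .
\]
By the H\"older and Sobolev inequalities, $|Q_\alpha(w)|\le C\|w\|^2$.

\begin{lemma}\label{coercive}
Let $z_\alpha\in H_{p_\alpha,\mu_\alpha}$, $\|z_\alpha\|=1$ and $z_\alpha\rightharpoonup z$. If $z=0$ or $E(z)>0$, then $\liminf Q_\alpha(z_\alpha)>0$.
\end{lemma}

\begin{proof}
We may assume that $\ell=\lim\|\nabla_g(z_\alpha-z)\|_{L^2}^2$ exists. Then $E(z_\alpha)\to E(z)+\ell$, and $\ell=1$ if $z=0$.

In Fermi coordinates at $p_\alpha$, the functions $\mu_\alpha^{(n-2)/2}z_\alpha(\mu_\alpha x)$ are bounded in $L^{2^*}$ and converge weakly in $H^1_{loc}(\overline{\R^n_+})$ to some $\zeta\in D^{1,2}(\R^n_+)$. The same dilations of the fixed function $z$ tend to zero in $H^1_{loc}$. Hence $\int|\nabla\zeta|^2\le\ell$. The corresponding dilations of $W^j_{p_\alpha,\mu_\alpha}$ and $V_\alpha^{2^*-2}$ converge to $W_j$ in $L^{2n/(n+2)}$ and to $U^{2^*-2}$ in $L^{n/2}$. It follows that $\int\zeta W_j=0$ for all $j$, and that $\int_MV_\alpha^{2^*-2}z_\alpha^2\,\ud v_g\to\int U^{2^*-2}\zeta^2$. By \eqref{gap},
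\[
\lim Q_\alpha(z_\alpha)\ge E(z)+\frac4{n+4}\,\ell>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Necessity.} Assume \eqref{claim}. Taking $u=V_{p,\mu}$ and using Proposition \ref{expansion} and Lemma \ref{size}, we obtain \eqref{adm} for small $\mu$. For $\mu$ bounded away from zero, \eqref{adm} is automatic.

In case (i) we also need \eqref{dir}, whose necessity for $f=0$ goes back to \cite{LZ}. Clearly $D\ge0$ on $H_0^1(M)$. Suppose that $D(u_0)=0$ for some nonzero $u_0\in H^1_0(M)$; we may assume $u_0\ge0$. For every $v\in H^1(M)$ we have $D(u_0+tv)\ge-At^2\|v\|_X^2$, and therefore $D'(u_0)v=0$. Extend $M$, $g$ and $f$ smoothly across $\pa M$, and extend $u_0$ by zero. The extension is a nonnegative weak supersolution of $-\Delta_g+f^+$ that vanishes on an open set. The strong maximum principle gives $u_0=0$, a contradiction.

\medskip
\emph{Sufficiency.} Assume \eqref{adm}, and in case (i) also \eqref{dir}. The trace map $H^1(M)\to L^2(\pa M)\subset X$ and the embedding $H^1(M)\to L^2(M)$ are compact. So if $z_\alpha\rightharpoonup z$ and $N(z_\alpha)\to0$, then $z\in H^1_0(M)$ in case (i), and $z=0$ in case (ii). In both cases,
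\be\label{alt}
z_\alpha\rightharpoonup z\ \text{ and }\ N(z_\alpha)\to0\quad\Longrightarrow\quad z=0\ \text{ or }\ E(z)\ge D(z)>0 .
\ee
Suppose that \eqref{claim} fails for every $A$. Then for $\alpha=1,2,\dots$ there is $u_\alpha$ with $\|u_\alpha\|_{L^{2^*}(M)}=\|U\|_{L^{2^*}(\R^n_+)}$ and
\be\label{contra}
D(u_\alpha)+\alpha N(u_\alpha)^2<0 .
\ee

\emph{Step 1: reduction to one bubble.} By \eqref{contra}, $u_\alpha$ is bounded in $H^1(M)$ and $N(u_\alpha)\to0$. Let $u_\alpha\rightharpoonup\bar u$. The Br\'ezis-Lieb lemma gives $\|u_\alpha\|^2_{L^{2^*}}\le\|\bar u\|^2_{L^{2^*}}+\|u_\alpha-\bar u\|^2_{L^{2^*}}+o(1)$. Together with Lemma \ref{lions}(a), this yields
\[
0>D(u_\alpha)\ge D(\bar u)+D(u_\alpha-\bar u)+o(1)\ge D(\bar u)+o(1).
\]
So $\bar u=0$ by \eqref{alt}, and Lemma \ref{decomp} applies. As \eqref{contra} is homogeneous, we may divide by $t_\alpha$ and assume that $u_\alpha=V_\alpha+w_\alpha$.

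Since $\int_MV_\alpha^{2^*-1}w_\alpha\,\ud v_g=0$,
\[
\int_M|u_\alpha|^{2^*}=\int_MV_\alpha^{2^*}+\frac{2^*(2^*-1)}2\int_MV_\alpha^{2^*-2}w_\alpha^2+O\big(\|w_\alpha\|^{\min\{3,2^*\}}\big).
\]
Raising this to the power $2/2^*$ and using \eqref{norm} and \eqref{close}, we get
\[
D(u_\alpha)=D(V_\alpha)+2E(V_\alpha,w_\alpha)+Q_\alpha(w_\alpha)+o(\|w_\alpha\|^2).
\]
Put $\varepsilon_\alpha=\omega_X(\mu_\alpha)^{1/2}$, so that $\varepsilon_\alpha\ge\mu_\alpha^{(n-2)/2}$ for large $\alpha$. Proposition \ref{expansion} and \eqref{adm} give $D(V_\alpha)\ge-C\varepsilon_\alpha^2$. By Lemma \ref{residual} and \eqref{contra},
\be\label{key}
Q_\alpha(w_\alpha)+\alpha N(u_\alpha)^2\le C\varepsilon_\alpha^2+C\varepsilon_\alpha\|w_\alpha\|+o(\|w_\alpha\|^2).
\ee

\emph{Step 2: $\|w_\alpha\|\le C\varepsilon_\alpha$.} Otherwise $\varepsilon_\alpha=o(\|w_\alpha\|)$ along a subsequence. Let $z_\alpha=w_\alpha/\|w_\alpha\|\rightharpoonup z$. Dividing \eqref{key} by $\|w_\alpha\|^2$, we find that $\limsup Q_\alpha(z_\alpha)\le0$ and $N(u_\alpha)=o(\|w_\alpha\|)$. Also $N(V_\alpha)\le C\varepsilon_\alpha=o(\|w_\alpha\|)$. Hence $N(z_\alpha)\to0$. Now \eqref{alt} and Lemma \ref{coercive} give $\liminf Q_\alpha(z_\alpha)>0$, a contradiction.

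\medskip
\emph{Step 3: the trace of $w_\alpha$ cannot cancel that of $V_\alpha$.} By Step 2 and \eqref{key}, $\|u_\alpha\|_X=o(\varepsilon_\alpha)$. By Step 2 and compactness, the traces of $w_\alpha/\varepsilon_\alpha$ converge in $L^2(\pa M)$. Call the limit $-\bar v$. Then
\be\label{limit}
V_\alpha/\varepsilon_\alpha\to\bar v\quad\text{in }X,\qquad\bar v\in L^2(\pa M).
\ee
We may assume that $p_\alpha\to p$ and $\mu_\alpha^{(n-2)/2}/\varepsilon_\alpha\to\tau\in[0,1]$. Convergence in $X$ implies convergence in distributions, or almost everywhere along a subsequence. In either case the bounds \eqref{point} pass to the limit away from $p$. Thus, almost everywhere,
\[
0\le\bar v\le C\tau d_p^{2-n}\ \text{ on }\pa M,\qquad\bar v\ge C^{-1}\tau d_p^{2-n}\ \text{ near }p .
\]
Since $2(n-2)\ge n-1$, the function $d_p^{2-n}$ is not square integrable on $\pa M$ near $p$. So $\tau=0$, and then $\bar v=0$. Now \eqref{limit} says that $\|V_\alpha\|_X=o(\varepsilon_\alpha)$, which contradicts Lemma \ref{size}.
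\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}}

Write $\omega_2=\omega_{H^{-1/2}}$ and $\omega_3=\omega_{H^{-1}}$; the index is the value of $\sigma$. For $k\in\{2,3\}$ with $k\le n-2$, the definition of $\omega_X$ shows that, as $\mu\to0$,
\be\label{compare}
\omega_k=O(\omega_X)\ \text{ if }\sigma\le k,\qquad\omega_X=o(\omega_k)\ \text{ if }\sigma>k .
\ee
By \eqref{P} and Proposition \ref{a2},
\be\label{lead}
P=J(f-\Theta_g)\,\omega_2\quad(n=4),\qquad P=J(f-\Theta_g)\,\omega_2+O(\omega_3)\quad(n\ge5).
\ee

\begin{proof}[Proofs of Theorems \ref{thm1} and \ref{thm2}]
If $n\ge4$, then $P=O(\omega_2)$, so $H^{-1/2}(\pa M)$ is admissible. If $n=3$, then $P=0$, so every remainder space is admissible. Apply Theorem \ref{thm3} to the original metric with zero potential. The exponents $q>1$ and $r\ge2$ follow by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
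The ranges of exponents in (a) and (b) are $\sigma\le2$ and $\sigma\le3$. So (a), (c) and the first two assertions of (b) follow from \eqref{compare} and \eqref{lead}.

For the last assertion of (b), let $n\ge5$. Take any $f_0\in C^\infty(M)$ equal to $\Theta_g$ on $\pa M$, and let $V_{p,\mu}$ be the bubbles built with $f_0$. Let $\varrho\ge0$ be smooth and equal to the distance to $\pa M$ near $\pa M$. By \eqref{point}, $\int_M\varrho V_{p,\mu}^2\,\ud v_g\ge C^{-1}\omega_3(\mu)$. For $f=f_0-m\varrho$ with a large constant $m$, Proposition \ref{expansion} and \eqref{lead}, applied to $f_0$, give
\[
D(V_{p,\mu})\le(C-C^{-1}m)\,\omega_3(\mu)\le-\omega_3(\mu).
\]
By Lemma \ref{size} and \eqref{compare}, inequality \eqref{gen2} fails for this $f$ whenever $\sigma>3$. By Theorem \ref{thm3}, no such $X$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the Euclidean metric, \eqref{dir0} holds because $S<K$, and $\Theta_g=\kappa_n|T_g|^2$. A closed connected hypersurface that is not a round sphere has a nonumbilic point. If $\pa M$ has such a component, Theorems \ref{thm3} and \ref{thm4}(a) give the claim.

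Suppose that all components are round spheres. A M\"obius transformation turns \eqref{half} into the inequality $D\ge0$ for functions of bounded support in a ball, or in the exterior of a ball. If $\delta$ is small, the support of $V_{p,\mu}$ meets only one component of $\pa M$. Since $D$ is unchanged by the normalization of Section 2, it follows that $D(V_{p,\mu})\ge0$. By Proposition \ref{expansion}, $P\ge-C\mu^{n-2}$. Hence every remainder space is admissible, and Theorem \ref{thm3}(i) applies.
\end{proof}

Finally we check that $K$ and $h_g$ are sharp. As $\mu\to0$, both $D(V_{p,\mu})$ and $N(V_{p,\mu})$ tend to zero, while $\|V_{p,\mu}\|_{L^{2^*}(M)}$ has a positive limit. So $K$ cannot be decreased. Now replace the mean curvature by a continuous function that is smaller at $p$. By \eqref{point}, for small $\mu$ this lowers $D(V_{p,\mu})$ by at least $C^{-1}\mu$ if $n\ge4$, and by at least $C^{-1}\mu\log\frac1\mu$ if $n=3$. On the other hand, since $\sigma>1$, the quantity $|D(V_{p,\mu})|+N(V_{p,\mu})^2$ is $o(\mu)$ if $n\ge4$ and $O(\mu)$ if $n=3$. Hence the modified inequalities \eqref{gen1} and \eqref{gen2} fail for every $A$.

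\end{document}
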